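\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gG}{\Gamma}
\newcommand{\gO}{\Omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\tf}{\textsc{f}}
\renewcommand{\bar}{\overline}

\title[Wetting for Solid-on-Solid: a short proof]{Wetting for Solid-on-Solid:\\ A short proof of the critical asymptotics}
\author{Claude}
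\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lacoin's theorem on the wetting transition of the two dimensional Solid-On-Solid model at low temperature. The theorem places the transition at $h_w(\gb)=-\log(1-e^{-4\gb})$ and states that, just above this point, the excess free energy is equivalent to an explicit piecewise affine function of order $(h-h_w)^3$. Once the layers closest to the wall are integrated out, the effect of the wall is bounded by a weak local potential. We control the first order response to such a potential by conditioning on a single circuit of constant height. The argument needs no correlation inequality, no coarse graining, and no rate of convergence to the infinite volume limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation: an interface above an attractive wall}

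An interface lying close to a hard wall has little room to fluctuate, and it moves away to recover the lost entropy \cite{BEF,CLMST16}. If the wall is attractive the two effects compete, and the wetting transition is the point beyond which attraction wins. For low temperature Ising interfaces in three dimensions, one expects this point to be approached through infinitely many layering transitions, each of which moves the interface by one lattice unit (see the survey \cite{IV}). The Solid-On-Solid (SOS) model, whose interface is the graph of an integer valued function, is the simplest setting in which to test this picture.

\subsection{The wetting transition for Solid-on-Solid}

Chalker \cite{Ch} proved that the transition occurs at a positive value $h_w(\gb)$ of the attraction, and that $h_w(\gb)\ge-\log(1-e^{-4\gb})$. Alexander, Dunlop and Miracle-Sol\'e \cite{ADM} constructed the phase localized at any prescribed height, for temperatures below a threshold depending on that height. Lacoin \cite{L1} then showed that Chalker's bound is an equality for large $\gb$, and found the exact asymptotics of the free energy near $h_w(\gb)$. This is the theorem we prove again here. Later work has established the layering transitions \cite{L2}, determined the height of the interface below and at the critical point \cite{FY,CGL}, and extended the asymptotics to a disordered wall \cite{Choi}. We are not aware of a shorter proof than that of \cite{L1} in this literature.

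\medskip

We keep the starting point of \cite{L1}, a formula which replaces the wall by a potential acting on the components of a level set. The lower bound, by Jensen's inequality, also follows \cite{L1}. The difficult half is the upper bound. In \cite[Sections 7 and 8]{L1} it relies on a contour representation, a division into cells whose size depends on $h$, and a comparison of conditioned measures through the FKG inequality and exponential mixing. Related coarse graining schemes appear in \cite{L3,Choi}. We replace all of this by two short arguments.
\begin{itemize}
\item[(A)] Jensen's inequality, applied under the measure \emph{with} the wall, shows that every component with two or more sites is penalized (Lemma \ref{large}).
\item[(B)] The effect of the wall is then bounded by a local potential of vanishing strength. To first order, such a potential cannot gain more than its best average in a flat state (Proposition \ref{response}).
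\end{itemize}
Statement (B) is an instance of the classical principle that directional derivatives of the pressure are maxima over translation invariant Gibbs states \cite[Chapter 16]{Ge}; for height functions these states are studied in great generality in \cite{Sh}. We use neither theory and prove (B) directly. The only result on SOS that we take from elsewhere is the existence of the infinite volume limit, which is needed to state the theorem.

\section{Model and results}

\subsection{The Solid-on-Solid model on $\bbZ^2$}

For a finite set $\gL\subset\bbZ^2$, let $\gO_\gL$ be the set of functions $\phi:\bbZ^2\to\bbZ$ which vanish outside $\gL$, and let $\gO^+_\gL$ consist of the nonnegative ones. Given $\gb>0$, set
\[
\cH(\phi):=\sum_{\{x,y\}:\,x\sim y}|\phi(x)-\phi(y)|,\qquad
\cZ_\gL:=\sum_{\phi\in\gO_\gL}e^{-\gb\cH(\phi)},\qquad
\bP_\gL(\phi):=\frac{e^{-\gb\cH(\phi)}}{\cZ_\gL}.
\]
Keeping only the edge to the left of each site of $\gL$, and summing from right to left, we get
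\begin{equation}\label{crude}
\cZ_\gL\le\Big(\sum_{j\in\bbZ}e^{-\gb|j|}\Big)^{|\gL|}.
\end{equation}
The subscript $N$ stands for $\gL_N:=\{1,\dots,N\}^2$, and $B_L:=\{-L,\dots,L\}^2$. The letter $C$ denotes constants which depend only on $\gb$.

\begin{theorema}[Brandenberger and Wayne \cite{BW}]\label{thmA}
There is $\gb_0$ such that the following property holds for all $\gb>\gb_0$.
\begin{itemize}
\item[(C)] There is a probability measure $\bP_\gb$ on $\bbZ^{\bbZ^2}$ such that, for each finite $A\subset\bbZ^2$, the law of $(\phi(x))_{x\in A}$ under $\bP_\gL$ converges in total variation to its law under $\bP_\gb$ when the distance from $A$ to $\bbZ^2\setminus\gL$ tends to infinity.
\end{itemize}
\end{theorema}

We take for $\gb_0$ the constant of \cite[Theorem A]{L1}, where the result is quoted with an exponential rate and with $\gb_0>2$. Property (C) implies that $\bP_\gb$ is invariant under the translations and rotations of the lattice.

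\subsection{Adding the wall}

For $h\in\mathbb R$, the partition function of the wetting model is
\[
\cZ^h_\gL:=\sum_{\phi\in\gO^+_\gL}e^{-\gb\cH(\phi)+h|\{x\in\gL\,:\,\phi(x)=0\}|}.
\]
Since $\cH(\phi+\phi')\le\cH(\phi)+\cH(\phi')$, both $\cZ_\gL$ and $\cZ^h_\gL$ are supermultiplicative over disjoint unions. Hence the free energies
\[
\tf(\gb):=\lim_{N\to\infty}N^{-2}\log\cZ_N,\qquad
\tf(\gb,h):=\lim_{N\to\infty}N^{-2}\log\cZ^h_N
\]
exist. The second is a non-decreasing and $1$-Lipschitz function of $h$. The wetting point is
\[
h_w(\gb):=\sup\{h:\tf(\gb,h)=\tf(\gb)\}.
\]

\subsection{Main result}

Write
\[
J:=e^{-2\gb},\qquad h_*:=\log\frac1{1-J^2},\qquad
\bar\tf(\gb,u):=\tf(\gb,h_*+u)-\tf(\gb).
\]
With ${\bf 0}=(0,0)$ and ${\bf 1}=(1,0)$, the constants governing high peaks on one and two sites are
\begin{equation}\label{alpha}
\begin{split}
\alpha_1&:=\lim_{n\to\infty}J^{-2n}\,\bP_\gb[\phi({\bf 0})\ge n],\\
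\alpha_2&:=\lim_{n\to\infty}J^{-3n}\,\bP_\gb[\min(\phi({\bf 0}),\phi({\bf 1}))\ge n].
\end{split}
\end{equation}
Proposition \ref{peaks} shows that these limits exist in $(0,\infty)$.

\begin{theorem}\label{main}
Assume that $\gb>\log3$ and that {\rm (C)} holds, as is the case for every $\gb>\gb_0$. Then
\[
h_w(\gb)=\log\Big(\frac{e^{4\gb}}{e^{4\gb}-1}\Big),
\]
and $\bar\tf(\gb,u)\sim F(\gb,u)$ as $u\to0+$, where
\begin{equation}\label{defF}
F(\gb,u):=\max_{n\in\bbZ_+}\Big(\alpha_1J^{2n}u-\frac{2\alpha_2(J^3-J^4)}{1-J^4}J^{3n}\Big).
\end{equation}
\end{theorem}

The assumptions of the theorem are in force from now on. We abbreviate
\[
\theta:=\frac{J^3-J^4}{1-J^4}\in(0,1),\qquad b:=2\theta\alpha_2 .
\]

\begin{rem}\label{order}
Let $u$ be small. Choosing $n$ with $J<2bJ^n/(\alpha_1u)\le1$ gives $F(\gb,u)\ge u^3/C$. A term in \eqref{defF} is positive only if $J^n<\alpha_1u/b$, so the maximum is attained at some $n(u)$ with $J^{n(u)}\le Cu$. In particular $F(\gb,u)$ is of order $u^3$, and the asymptotic statement amounts to $\bar\tf(\gb,u)=F(\gb,u)+o(u^3)$.
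\end{rem}

\begin{rem}
Theorem \ref{main} is \cite[Theorem 2.1]{L1} with two misprints corrected. There the factor $n$ is missing from the exponents in \eqref{alpha}, and the denominator in \eqref{defF} is printed as $1-J^3$. The latter would change $F$ at order $u^3$. The correct value is $1-J^4$: it is the one reached in the proof in \cite{L1} (see Equation (6.2) and Lemma 6.2 there), and the one quoted in \cite{Choi}. The intermediate propositions of \cite{L1} also give a polynomial rate for the error $o(u^3)$. That rate is not part of the theorem, and we do not prove it.
\end{rem}

\section{From the wall to a potential on level sets}

\subsection{Integrating out the layers next to the wall}

The two lemmas of this subsection come from \cite[Sections 3.1 and 6.2]{L1}, and we prove them in the form we need. Throughout, $h=h_*+u$ with $u\in[0,1]$. For a finite set $\gG$ and an integer $k\ge0$, let $\gO^k_\gG$ be the set of $\psi\in\gO_\gG$ with $0\le\psi\le k$. For such a $\psi$, write $T=T(\psi):=\{x\in\gG:\psi(x)=k\}$. Define
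\[
Z^+(\gG):=\sum_{\psi\in\gO^+_\gG}e^{-\gb\cH(\psi)},\qquad
W_k(\gG):=\sum_{\psi\in\gO^k_\gG}e^{-\gb\cH(\psi)+h|T|},
\]
\[
G_k(\gG):=\log\frac{W_k(\gG)}{Z^+(\gG)}.
\]
Both sums factorize over the connected components of $\gG$, so $G_k$ is additive over components. Also, $Z^+$ is supermultiplicative over disjoint unions.

For $m\ge0$ and $\phi\in\gO_\gL$ we have
\begin{equation}\label{split}
\cH(\phi)=\cH(\phi\wedge m)+\cH((\phi-m)_+).
\end{equation}
When $\phi\wedge m$ is fixed, $(\phi-m)_+$ ranges over all nonnegative functions supported in $\{x\in\gL:\phi(x)\wedge m=m\}$. One consequence is
\begin{equation}\label{Zplus}
Z^+(\gG)=\sum_{\psi\in\gO^k_\gG}e^{-\gb\cH(\psi)}Z^+(T).
\end{equation}
For $m\in\bbZ$, let $A_m:=\{x\in\bbZ^2:\phi(x)\ge m\}$.

\begin{lemma}\label{represent}
For all $m\ge1$ and $k\ge0$,
\[
\bar\tf(\gb,u)=\lim_{N\to\infty}N^{-2}\log\bE_N\big[e^{G_k(A_m)}\big].
\]
\end{lemma}

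\begin{proof}
Let $n=m+k$. The map $\phi\mapsto n\ind_{\gL_N}-\phi$ is a bijection from $\gO^+_N$ to $\{\phi\in\gO_N:\phi\le n\}$, and it changes $\cH$ by at most $4nN$. Up to a factor $e^{\pm4\gb nN}$, the partition function $\cZ^h_N$ is therefore equal to
\[
\sum_{\phi\in\gO_N,\ \phi\le n}e^{-\gb\cH(\phi)+h|\phi^{-1}\{n\}|}
=\sum_{\chi\in\gO_N,\ \chi\le m}e^{-\gb\cH(\chi)}\,W_k(\chi^{-1}\{m\}),
\]
where we used \eqref{split} with $\chi=\phi\wedge m$. By \eqref{split} again, the $\bP_N$-probability that $\phi\wedge m=\chi$ is $e^{-\gb\cH(\chi)}Z^+(\chi^{-1}\{m\})/\cZ_N$. So the last sum equals $\cZ_N\bE_N[e^{G_k(A_m)}]$.
\end{proof}

\begin{lemma}\label{small}
For all $k\ge0$, $u\in[0,1]$, $x\sim y$ and finite $\gG$:
\begin{itemize}
\item[(i)] $Z^+(\{x\})=e^{h_*}$ and $e^{G_k(\{x\})}=1+(e^u-1)J^{2k}$;
\item[(ii)] $Z^+(\{x,y\})=e^{2h_*}/(1-\theta)$ and
$0\le e^{G_k(\{x,y\})}-(1-\theta J^{3k})\le CuJ^{2k}$;
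\item[(iii)] $G_k(\gG)\ge-C|\gG|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Z^+(\{x\})=\sum_{j\ge0}J^{2j}=e^{h_*}$. On two adjacent sites, the heights $i\le j$ have weight $J^{3i+2(j-i)}$, so that
\[
Z^+(\{x,y\})=\frac1{1-J^3}\cdot\frac{1+J^2}{1-J^2}=\frac{e^{2h_*}}{1-\theta}.
\]
By \eqref{Zplus},
\[
e^{G_k(\gG)}-1=\frac1{Z^+(\gG)}\sum_{\psi\in\gO^k_\gG}e^{-\gb\cH(\psi)}\big(e^{h|T|}-Z^+(T)\big),
\]
and the terms with $T=\emptyset$ vanish. For $\gG=\{x\}$ the one remaining term is $(e^u-1)J^{2k}$. For $\gG=\{x,y\}$, the terms with $|T|=2$ and $|T|=1$ add up to
\[
J^{3k}\big((1-\theta)e^{2u}-1\big)+\frac{2e^{h_*}(e^u-1)}{Z^+(\gG)}\sum_{i=0}^{k-1}J^{2k+i},
\]
which gives (ii). Item (iii) follows from $W_k(\gG)\ge1$ and \eqref{crude}.
\end{proof}

\subsection{A heuristic reading of the result}

This paragraph is not used in the proofs. Suppose that the field is flat at distance $n=m+k$ from the wall. Isolated sites of $A_m$ have density about $\alpha_1J^{2m}$, and each earns about $uJ^{2k}$. Isolated pairs have density about $2\alpha_2J^{3m}$, and each costs about $\theta J^{3k}$. When $k$ is large these amounts are small, so the free energy should be close to their mean, which is $\alpha_1J^{2n}u-bJ^{3n}$. The main task is to show that the field cannot do better than to stay flat at the best distance $n$.

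\subsection{Organization of the paper}

Section \ref{prelim} collects estimates for the model without a wall; the one about peaks is proved in Appendix \ref{app}. Section \ref{lower} contains the lower bound and the value of $h_w(\gb)$. Section \ref{upper} contains the upper bound. Theorem \ref{main} follows from Propositions \ref{lb} and \ref{ub} and Remark \ref{order}.

\section{Preliminaries}\label{prelim}

\subsection{A Peierls inequality}

For finitely supported $\psi,\phi:\bbZ^2\to\bbZ$, write $\psi\preceq\phi$ if $\psi(x)-\psi(y)$ lies between $0$ and $\phi(x)-\phi(y)$ for all $x\sim y$. For every fixed $\psi$,
\begin{equation}\label{peierls}
\bP_N[\psi\preceq\phi]\le e^{-\gb\cH(\psi)}.
\end{equation}
Indeed, if the event is not empty then $\psi$ is constant, hence zero, outside $\gL_N$. On this event, $\phi\mapsto\phi-\psi$ is an injection into $\gO_N$ which lowers $\cH$ by exactly $\cH(\psi)$.

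\subsection{Long clusters are rare}

We use the gradient clusters of \cite{BW} (see also \cite[Appendix A]{CLMST14}) and count them by Euler circuits. Call an edge $\{x,y\}$ \emph{flat} if $\phi(x)=\phi(y)$. Across every other edge, draw $|\phi(x)-\phi(y)|$ copies of the dual edge, directed so that the higher site is on the left. This gives a directed multigraph with $\cH(\phi)$ edges. Its in-degrees and out-degrees agree, because the increments of $\phi$ sum to zero around each face. Each connected component has the same property, so it is the multigraph of a unique finitely supported function $\psi$. We call these functions the \emph{clusters} of $\phi$.

A cluster $\psi$ is determined by an Euler circuit of its multigraph. This circuit has $\cH(\psi)$ steps and never backtracks, since no edge is present in both directions. So at most $4\cdot3^{\ell-1}$ possible clusters with $\cH(\psi)=\ell$ pass through a given dual vertex.

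Let $\cL_M(\phi)$ be the sum of $\cH(\psi)$ over the clusters of $\phi$ with $\cH(\psi)\ge M$, and set $\gl:=(\gb-\log3)/2>0$. The next bound is the analogue for clusters of \cite[Lemma 8.3]{L1}.

\begin{lemma}\label{long}
For all $M,N\ge1$, we have $\log\bE_N[e^{\gl\cL_M}]\le CN^2e^{-\gl M}$.
\end{lemma}

\begin{proof}
If $\psi_1,\dots,\psi_r$ are distinct clusters of $\phi$, they use disjoint sets of edges. Thus $\sum_i\psi_i\preceq\phi$ and $\cH(\sum_i\psi_i)=\sum_i\cH(\psi_i)$. By \eqref{peierls}, a given family is present with probability at most $\prod_ie^{-\gb\cH(\psi_i)}$. Summing over families of possible clusters with $\cH(\psi)\ge M$, we find
\[
\bE_N[e^{\gl\cL_M}]\le\prod_\psi\big(1+e^{(\gl-\gb)\cH(\psi)}\big)
\le\exp\Big((N+1)^2\sum_{\ell\ge M}4\cdot3^{\ell-1}e^{(\gl-\gb)\ell}\Big).
\]
It remains to note that $3e^{\gl-\gb}=e^{-\gl}$.
\end{proof}

\subsection{Asymptotics for peaks}

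Let $q_m(x)\in\{0,1,2,3\}$ be the minimum of $3$ and the size of the component of $x$ in $A_m$, with $q_m(x)=0$ if $x\notin A_m$. It is non-increasing in $m$ and depends only on the heights in $x+B_2$. Set $a_i(m):=\bP_\gb[q_m({\bf 0})=i]$.

\begin{proposition}\label{peaks}
The limits \eqref{alpha} exist in $(0,\infty)$, and as $m\to\infty$,
\[
a_1(m)\sim\alpha_1J^{2m},\qquad a_2(m)\sim4\alpha_2J^{3m},\qquad a_3(m)=o(J^{3m}).
\]
\end{proposition}

\section{The lower bound and the critical point}\label{lower}

\begin{proposition}\label{lb}
As $u\to0+$, we have $\bar\tf(\gb,u)\ge F(\gb,u)-o(u^3)$. Moreover $h_w(\gb)=h_*$.
\end{proposition}

\begin{proof}
Fix $\eta>0$, and then $k$ so large that $\log(1-\theta J^{3k})\ge-(1+\eta)\theta J^{3k}$. By Lemma \ref{small}(i) and concavity of the logarithm, $G_k(\{x\})\ge uJ^{2k}$. Together with items (ii) and (iii), this gives for $m\ge1$
\[
G_k(A_m)\ge\sum_{x\in\gL_N}\Big(uJ^{2k}\ind_{\{q_m(x)=1\}}-\frac{(1+\eta)\theta}2J^{3k}\ind_{\{q_m(x)=2\}}-C\ind_{\{q_m(x)=3\}}\Big).
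\]
Lemma \ref{represent}, Jensen's inequality and (C) then yield
\[
\bar\tf(\gb,u)\ge uJ^{2k}a_1(m)-\frac{(1+\eta)\theta}2J^{3k}a_2(m)-Ca_3(m).
\]
Take $m=n(u)-k$, which tends to infinity as $u\to0+$. By Proposition \ref{peaks} and Remark \ref{order}, the right-hand side is
\[
(1+o(1))\alpha_1J^{2n(u)}u-(1+\eta+o(1))bJ^{3n(u)}\ge F(\gb,u)-(C\eta+o(1))u^3.
\]
As $\eta$ is arbitrary, the first claim follows.

It implies that $\bar\tf(\gb,u)>0$ for small $u>0$, hence for all $u>0$, and by continuity that $\bar\tf(\gb,0)\ge0$. When $u=0$, supermultiplicativity gives $Z^+(\gG)\ge e^{h_*|\gG|}=W_0(\gG)$. Thus $G_0\le0$, and $\bar\tf(\gb,0)\le0$ by Lemma \ref{represent}. This proves that $h_w(\gb)=h_*$.
\end{proof}

\section{The upper bound}\label{upper}

\begin{proposition}\label{ub}
As $u\to0+$, we have $\bar\tf(\gb,u)\le F(\gb,u)+o(u^3)$.
\end{proposition}

\subsection{Large components are penalized}

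The following lemma takes the place of \cite[Lemma 7.2]{L1}, whose proof uses the same single-site bounds. Set $c:=\theta(1-J)^2/16$.

\begin{lemma}\label{large}
If $0\le u\le cJ^k$ and $\gG$ is connected with $|\gG|\ge2$, then $G_k(\gG)\le-cJ^{3k}|\gG|$.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $\gO^k_\gG$ with weights proportional to $e^{-\gb\cH(\psi)+h|T|}$, and let $E(T)$ be the number of edges with both ends in $T$. The edges of $\bbZ^2$ split into four perfect matchings, so $T$ contains at least $E(T)/4$ disjoint pairs of neighbors. By supermultiplicativity, Lemma \ref{small} and $(1-\theta)^{-1}\ge e^\theta$, we have $Z^+(T)\ge e^{h_*|T|+\theta E(T)/4}$. Now \eqref{Zplus} reads $e^{-G_k(\gG)}=\mu[e^{-h|T|}Z^+(T)]$, so Jensen's inequality gives
\begin{equation}\label{reverse}
G_k(\gG)\le u\,\mu[|T|]-\frac\theta4\,\mu[E(T)].
\end{equation}

Fix $y\in\gG$ and condition on all the other heights. Raising $\psi(y)$ from $j<k$ to $j+1$ increases $\cH$ by at most $4$, and by at most $2$ if some neighbor of $y$ has height $k$. Since $h\ge0$, the conditional probability that $y\in T$ is always at least
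\[
\Big(\sum_{i=0}^kJ^{-2i}\Big)^{-1}\ge(1-J)J^{2k},
\]
and it is at least $(\sum_{i=0}^kJ^{-i})^{-1}\ge(1-J)J^k$ if $y$ has a neighbor in $T$.

The first bound gives $\mu[|T|]\ge(1-J)J^{2k}|\gG|$. To use the second, choose for each $x\in\gG$ a neighbor $y_x\in\gG$. No edge is chosen more than twice, so
\[
2\mu[E(T)]\ge\sum_{x\in\gG}\mu[x\in T,\ y_x\in T]\ge(1-J)J^k\mu[|T|].
\]
Inserting these bounds in \eqref{reverse}, and using $u\le\theta(1-J)J^k/16$, we obtain
\[
G_k(\gG)\le-\frac{\theta(1-J)}{16}J^k\mu[|T|]\le-cJ^{3k}|\gG|.\qedhere
\]
\end{proof}

\subsection{The response to a weak local potential}

Let $\mathcal G$ be the set of functions $g:\bbZ^{\bbZ^2}\to[-1,1]$ which depend only on the heights in $B_2$. For $g\in\mathcal G$, put
\[
g_x(\phi):=g(\phi(x+\cdot)),\qquad S_g:=\sum_{x\in\gL_N}g_x,\qquad
g^*:=\sup_{j\in\bbZ}\bE_\gb[g(\phi+j)].
\]

\begin{proposition}\label{response}
As $t\to0+$, uniformly in $g\in\mathcal G$,
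\[
\limsup_{N\to\infty}N^{-2}\log\bE_N\big[e^{tS_g}\big]\le tg^*+o(t).
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the probability measure with density $e^{tS_g}/\bE_N[e^{tS_g}]$ with respect to $\bP_N$. Jensen's inequality, applied to $\nu[e^{-tS_g}]=1/\bE_N[e^{tS_g}]$, gives
\begin{equation}\label{tilt}
\log\bE_N[e^{tS_g}]\le t\,\nu[S_g].
\end{equation}
Fix $\delta>0$. By (C) there is $L\ge2$, independent of $g$, such that
\begin{equation}\label{chooseL}
\bE_D[g(\phi+j)]\le g^*+\delta\qquad\text{for all $j\in\bbZ$ and all finite $D\supset B_L$.}
\end{equation}
Given $M\ge1$, call $x\in\gL_N$ \emph{good} if $x+B_{L+M}\subset\gL_N$ and the annulus $x+(B_{L+M}\setminus B_L)$ contains a circuit of flat edges surrounding $x$. Call it \emph{bad} otherwise.

\medskip

\noindent\emph{Good sites.} Suppose that $x$ is good. Let $D\supset x+B_L$ be the set of sites strictly inside the outermost such circuit, and let $j$ be the height on that circuit. The event that a given circuit is the outermost one depends only on the heights on it and outside it. So under $\bP_N$, conditionally on the circuit and on the heights outside $D$, the field $\phi-j$ in $D$ has law $\bP_D$.

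Changing $\phi$ in $D$ affects at most $K:=|B_{L+M+2}|$ terms of $S_g$. Hence the conditional law under $\nu$ has a density between $e^{-2tK}$ and $e^{2tK}$ with respect to that under $\bP_N$. By \eqref{chooseL}, the conditional expectation of $g_x$ under $\nu$ is at most $g^*+\delta+e^{2tK}-1$. For bad sites we use $g_x\le g^*+2$. Therefore
\begin{equation}\label{good}
\nu[S_g]\le N^2\big(g^*+\delta+e^{2tK}-1\big)+2\,\nu\big[\#\{\text{bad sites}\}\big].
\end{equation}

\medskip

\noindent\emph{Bad sites.} At most $4(L+M)N$ sites violate $x+B_{L+M}\subset\gL_N$. If $x$ is any other bad site, planar duality provides a dual path which crosses the annulus and meets only non-flat edges. This path belongs to a cluster $\psi$ with $\cH(\psi)\ge M$ which has a vertex at $\ell_\infty$-distance $L+1/2$ from $x$. A cluster has at most $\cH(\psi)$ vertices, so
\[
\#\{\text{bad sites}\}\le4(L+M)N+(2L+2)^2\cL_M .
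\]
The density of $\nu$ is at most $e^{2tN^2}$. By Jensen's inequality and Lemma \ref{long},
\[
\gl\,\nu[\cL_M]\le\log\nu[e^{\gl\cL_M}]\le N^2\big(2t+Ce^{-\gl M}\big).
\]
Combining this with \eqref{good}, we get
\[
\limsup_{N\to\infty}N^{-2}\nu[S_g]\le g^*+\delta+(e^{2tK}-1)+\frac{2(2L+2)^2}{\gl}\big(2t+Ce^{-\gl M}\big).
\]
If we take first $M$ large and then $t$ small, independently of $g$, the right-hand side is at most $g^*+2\delta$. In view of \eqref{tilt}, this completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{ub}}

Fix $\eta\in(0,1/4)$. By Proposition \ref{peaks} there is $m_0\ge1$ such that
\begin{equation}\label{m0}
a_1(m)\le(1+\eta)\alpha_1J^{2m},\qquad a_2(m)\ge(1-\eta)4\alpha_2J^{3m}\qquad\text{for }m\ge m_0 .
\end{equation}
Next fix $\gep>0$ such that $2\gep\le c\,a_2(m_0)$ and $C\gep\le\eta\theta$, where $C$ is the constant of Lemma \ref{small}(ii). In particular $\gep\le c$. For small $u>0$, define $k=k(u)$ by
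\[
\gep J^{k+1}<u\le\gep J^k .
\]
Lemma \ref{small} then gives, for $x\sim y$,
\[
G_k(\{x\})\le(1+\eta)uJ^{2k},\qquad G_k(\{x,y\})\le-(1-\eta)\theta J^{3k},
\]
and Lemma \ref{large} applies to all larger components. Summing over the components of $A_1$, we obtain $G_k(A_1)\le J^{3k}S_g$, where
\[
g:=(1+\eta)uJ^{-k}\ind_{\{q_1({\bf 0})=1\}}-\frac{(1-\eta)\theta}2\ind_{\{q_1({\bf 0})=2\}}-c\ind_{\{q_1({\bf 0})=3\}}
\]
belongs to $\mathcal G$. We apply Lemma \ref{represent} with $m=1$ and Proposition \ref{response} with $t=J^{3k}\le(u/(\gep J))^3$. This gives
\begin{equation}\label{almost}
\bar\tf(\gb,u)\le J^{3k}g^*+o(u^3),
\end{equation}
where
\[
g^*=\sup_{m\in\bbZ}\Phi(m),\qquad
\Phi(m):=(1+\eta)uJ^{-k}a_1(m)-\frac{(1-\eta)\theta}2a_2(m)-c\,a_3(m).
\]
If $m\le m_0$, then, since $c\le(1-\eta)\theta/2$ and $q_m\ge q_{m_0}$,
\[
\Phi(m)\le2\gep-c\,\bP_\gb[q_m({\bf 0})\ge2]\le2\gep-c\,a_2(m_0)\le0 .
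\]
If $m>m_0$, set $n=m+k$. By \eqref{m0},
\[
J^{3k}\Phi(m)\le(1+\eta)^2\alpha_1J^{2n}u-(1-\eta)^2bJ^{3n}.
\]
The right-hand side is negative unless $J^n\le3\alpha_1u/b$, and in that case it is at most $F(\gb,u)+C\eta u^3$. As $F(\gb,u)\ge0$, we conclude that $J^{3k}g^*\le F(\gb,u)+C\eta u^3$. The constant $C$ does not depend on $\eta$, so the proposition follows from \eqref{almost}. \qed

\appendix

\section{Proof of Proposition \ref{peaks}}\label{app}

Bounds on peaks by nested contours are found in \cite[Proposition 3.9]{CLMST14} and \cite[Appendix A]{L1}, and the existence of $\alpha_1$ goes back to \cite[Lemma 2.4]{CLMST16}. We shorten the computation by summing over the multiplicities of the contours.

Let $S$ be a connected set with $1$, $2$ or $3$ sites, and let $p$ be equal to $4$, $6$ or $7$ respectively. We claim that for $n\ge1$,
\begin{equation}\label{peakbound}
\bP_N[S\subset A_n]\le Ce^{-\gb pn}.
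\end{equation}
Let $\mathcal S$ be the family of finite connected sets $\gG\supset S$ with connected complement, and let $\partial\gG$ denote the set of edges leaving $\gG$. For $\gG\in\mathcal S$, the dual of $\partial\gG$ is a circuit surrounding $S$. So at most $\ell3^\ell$ sets in $\mathcal S$ have $|\partial\gG|=\ell$, and since $\gb>\log3$,
\begin{equation}\label{summable}
\sum_{\gG\in\mathcal S}e^{-\gb|\partial\gG|}<\infty .
\end{equation}
A set with at least two sites has $|\partial\gG|\ge6$, and one with at least three sites has $|\partial\gG|\ge8$. Hence $|\partial S|\ge p$, and $|\partial\gG|>p$ for all $\gG\in\mathcal S\setminus\{S\}$.

Suppose that $S\subset A_n$. For $1\le j\le n$, let $\gG_j\in\mathcal S$ be the component of $A_j$ containing $S$, with its holes filled. Each edge leaving $\gG_j$ goes from a site with $\phi\ge j$ to a site with $\phi<j$. It follows that $\psi:=\sum_j\ind_{\gG_j}$ satisfies $\psi\preceq\phi$ and $\cH(\psi)=\sum_j|\partial\gG_j|$. The function $\psi$ is determined by the multiplicities $n_\gG:=\#\{j:\gG_j=\gG\}$. These add up to $n$, so $n_S$ is determined by the others. By \eqref{peierls} and a union bound,
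\[
e^{\gb pn}\,\bP_N[S\subset A_n]
\le\sum_{(n_\gG)}\prod_{\gG\in\mathcal S}e^{-\gb(|\partial\gG|-p)n_\gG}
\le\prod_{\gG\in\mathcal S\setminus\{S\}}\frac1{1-e^{-\gb(|\partial\gG|-p)}} .
\]
The product is finite by \eqref{summable}, which proves \eqref{peakbound}.

In the other direction, if $S\subset\gL_N$, the injection $\phi\mapsto\phi+\ind_S$ increases $\cH$ by at most $|\partial S|$. So for all $n\in\bbZ$,
\[
\bP_N[S\subset A_{n+1}]\ge e^{-\gb|\partial S|}\,\bP_N[S\subset A_n].
\]
By (C), this inequality and \eqref{peakbound} also hold for $\bP_\gb$. For $S=\{{\bf 0}\}$ and $S=\{{\bf 0},{\bf 1}\}$ we have $p=|\partial S|$, so the sequence $e^{\gb|\partial S|n}\bP_\gb[S\subset A_n]$ is non-decreasing and bounded. It is positive when $n$ is sufficiently negative. Thus $\alpha_1$ and $\alpha_2$ exist in $(0,\infty)$.

Finally, a union bound over the connected triples containing ${\bf 0}$ gives $a_3(m)\le Ce^{-7\gb m}=o(J^{3m})$. The number of $y\sim{\bf 0}$ with $\{{\bf 0},y\}\subset A_m$ is $0$ if $q_m({\bf 0})\le1$, is $1$ if $q_m({\bf 0})=2$, and never exceeds $4$. Taking expectations,
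\[
a_2(m)\le4\,\bP_\gb[\{{\bf 0},{\bf 1}\}\subset A_m]\le a_2(m)+4a_3(m).
\]
This gives the asymptotics of $a_2(m)$. Those of $a_1(m)=\bP_\gb[{\bf 0}\in A_m]-a_2(m)-a_3(m)$ follow. \qed

\begin{thebibliography}{99}

\bibitem{ADM} K.~S. Alexander, F. Dunlop and S. Miracle-Sol\'e, \emph{Layering and wetting transitions for an SOS interface}, J. Stat. Phys. {\bf 142} (2011), 524--576.

\bibitem{BW} R. Brandenberger and C.~E. Wayne, \emph{Decay of correlations in surface models}, J. Stat. Phys. {\bf 27} (1982), 425--440.

\bibitem{BEF} J. Bricmont, A. El Mellouki and J. Fr\"ohlich, \emph{Random surfaces in statistical mechanics: roughening, rounding, wetting}, J. Stat. Phys. {\bf 42} (1986), 743--798.

\bibitem{CLMST14} P. Caputo, E. Lubetzky, F. Martinelli, A. Sly and F.~L. Toninelli, \emph{Dynamics of $(2+1)$-dimensional SOS surfaces above a wall: slow mixing induced by entropic repulsion}, Ann. Probab. {\bf 42} (2014), 1516--1589.

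\bibitem{CLMST16} P. Caputo, E. Lubetzky, F. Martinelli, A. Sly and F.~L. Toninelli, \emph{Scaling limit and cube-root fluctuations in SOS surfaces above a wall}, J. Eur. Math. Soc. {\bf 18} (2016), 931--995.

\bibitem{Ch} J.~T. Chalker, \emph{The pinning of an interface by a planar defect}, J. Phys. A {\bf 15} (1982), L481--L485.

\bibitem{CGL} J. Chen, R. Gheissari and E. Lubetzky, \emph{Critical wetting in the $(2+1)$D Solid-On-Solid model}, arXiv:2406.12040.

\bibitem{Choi} S. Choi, \emph{Wetting transition of the two-dimensional Solid-on-Solid model with quenched disorder}, arXiv:2610.01157.

\bibitem{FY} N. Feldheim and S. Yang, \emph{Typical height of the $(2+1)$-D Solid-on-Solid surface with pinning above a wall in the delocalized phase}, arXiv:2301.09197.

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, second edition, de Gruyter, 2011.

\bibitem{IV} D. Ioffe and Y. Velenik, \emph{Low-temperature interfaces: prewetting, layering, faceting and Ferrari--Spohn diffusions}, Markov Process. Related Fields {\bf 24} (2018), 487--537.

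\bibitem{L1} H. Lacoin, \emph{Wetting and layering for Solid-on-Solid I: Identification of the wetting point and critical behavior}, Comm. Math. Phys. {\bf 362} (2018), 1007--1048. Statements and numbering refer to arXiv:1703.06162.

\bibitem{L2} H. Lacoin, \emph{Wetting and layering for Solid-on-Solid II: Layering transitions, Gibbs states, and regularity of the free energy}, J. \'Ec. polytech. Math. {\bf 7} (2020), 1--62.

\bibitem{L3} H. Lacoin, \emph{Solid-On-Solid interfaces with disordered pinning}, arXiv:2003.00560.

\bibitem{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque {\bf 304} (2005).

\end{thebibliography}

\end{document}
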